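\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[margin=1.1in]{geometry}
\usepackage[colorlinks=true,allcolors=blue]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\numberwithin{equation}{section}

\let\le\leqslant
\let\ge\geqslant
\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\CC}{\mathbb C}
\newcommand{\F}{\mathbb F}
\newcommand{\PP}{\mathbb P}
\newcommand{\OO}{\mathcal O}
\newcommand{\cF}{\mathcal F}
\newcommand{\cB}{\mathcal B}
\newcommand{\cQ}{\mathcal Q}
\newcommand{\g}{\mathfrak g}
\newcommand{\ep}{\varepsilon}
\newcommand{\la}{\lambda}
\newcommand{\La}{\Lambda}
\newcommand{\Om}{\Omega}
\newcommand{\ox}{\otimes}
\newcommand{\End}{\operatorname{End}}

\begin{document}

\title[Parabolicity for $p$-adic KZ equations]
{Invariant subbundles of $p$-adic KZ connections\\ and parabolic subgroups}
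\author{Claude}
\date{Autonomous unpublished manuscript}

\keywords{KZ equations; analytic elements; shift operators; parabolicity; bounded solutions}
\subjclass[2020]{12H25 (11D79, 14F30, 32G34)}

\begin{abstract}
We describe the subspaces of solutions of the Knizhnik--Zamolodchikov (KZ) equations
that admit $p$-adic analytic continuation. The simple Lie algebra, its finite-dimensional
modules and the prime $p$ are arbitrary, and the inverse level $h$ is any irrational
$p$-adic integer. We prove that the differential Galois group over the field of analytic
elements is a parabolic subgroup of the algebraic monodromy group. Every irreducible
KZ connection has a unique minimal invariant subbundle. This subbundle consists of the
bounded solutions, determines the connection, and is a limit of spans of polynomial
solutions modulo $p^s$. For large $p$ and almost all $h$ it is proper whenever the
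connection has rank at least two. Thus the conclusions of Crew's parabolicity conjecture
and Kedlaya's minimal slope conjecture hold for a large class of equations that have no
Frobenius structure.
\end{abstract}

\maketitle
{\small\tableofcontents\par}

\section{Introduction}

The monodromy group of the Gauss equation for $F(x)={}_2F_1(\frac12,\frac12;1;x)$ is
Zariski dense in $SL_2$, so no line of its complex solutions is preserved by continuation
along all loops. Dwork \cite{Dw} discovered that one line does continue $p$-adically:
the ratio $F'/F$ is a uniform limit of rational functions away from finitely many residue
discs. Let $E$ be the completion of the field of rational functions for the Gauss norm,
the field of \emph{analytic elements}. In the language of differential Galois theory,
passing from rational functions to $E$ reduces the Galois group of the equation from
$SL_2$ to a Borel subgroup.

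Varchenko and Zudilin \cite{VZ} found the same phenomenon for the Knizhnik--Zamolodchikov
(KZ) equations solved by hyperelliptic integrals of genus $g$. They used Dwork congruences
to pass from polynomial solutions modulo $p^s$ to an invariant subbundle of rank $g$ in an
irreducible connection of rank $2g$. Varchenko \cite{V} extended the construction to
certain superelliptic curves. Varchenko and Vologodsky \cite{VV} identified the subbundle
of \cite{VZ} with a unit root crystal and with the span of the bounded solutions, and they
proposed to study arbitrary KZ equations over $\Z_p$. These examples raise a general
question. \emph{Which subspaces of solutions of a KZ system can be continued
$p$-adically?}

For equations with a Frobenius structure, the corresponding question goes back to Crew
\cite{Cr}. He asked whether the convergent monodromy group of an overconvergent
$F$-isocrystal is parabolic in the overconvergent one. D'Addezio \cite{DA} proved this for
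semisimple $F$-isocrystals with constant slopes. Kedlaya \cite{Ke} conjectured that an
irreducible overconvergent $F$-isocrystal is determined by its part of minimal slope; this
is a theorem of Tsuzuki \cite{Ts} and D'Addezio \cite{DA}. At a rational level the KZ
equations are solved by periods of algebraic varieties \cite{SV}, and they fall within the
scope of that theory. At an irrational level the nonzero local exponents are irrational.
There is then no Frobenius structure and no slope filtration, and these theorems do not
apply.

In this paper we answer the question at irrational levels. Let $\g$ be a simple Lie
algebra, $V$ a tensor product of finite-dimensional $\g$-modules, and
\[
\nabla^h=d-h\sum_{i<j}\Om_{ij}\,d\log(z_i-z_j)
\]
the KZ connection, with the Casimir operators normalized as in Section~\ref{sec KZ}.
Let $G\subset GL(V)$ be the smallest algebraic group whose Lie algebra contains all
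$\Om_{ij}$. It is connected and reductive, and it is the Zariski closure of the monodromy
group for every irrational complex $h$. For every prime $p$ and every
$h\in\Z_p\setminus\Q$ we prove the following.

\begin{enumerate}
\item[(A)] The differential Galois group of $\nabla^h$ over the analytic elements is a
\emph{parabolic} subgroup $P\subset G$. So the invariant subbundles of $\nabla^h$, and of
every tensor construction on it, correspond to the $P$-stable subspaces
(Theorem~\ref{thm par}).
\item[(B)] Each irreducible summand of $\nabla^h$ has a unique minimal invariant
subbundle. It consists of the bounded solutions, it determines the summand, and it is a
$p$-adic limit of spans of polynomial solutions modulo $p^s$ (Theorem~\ref{thm min}).
\end{enumerate}
We also show that the phenomenon of \cite{VZ} is the typical one.
\begin{enumerate}
\item[(C)] If $p$ is large, then for almost all $h\in\Z_p$ every irreducible summand of
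rank at least two has a nonzero proper invariant subbundle (Theorem~\ref{thm proper}).
\end{enumerate}

In place of Frobenius we use the \emph{shift operators}, which are rational gauge
transformations between $\nabla^h$ and $\nabla^{h-m}$ for $m\in\Z$. Etingof and Varchenko
\cite{EV1,EV2} call a pencil with such operators periodic, and use the operators to
compute the spectrum of its $p$-curvature. Our theorems hold for all pencils as in
Definition~\ref{def per}. When $m\equiv h\pmod{p^s}$, the connection $\nabla^{h-m}$ is
trivial modulo $p^s$, and the shift operator has degree $O(p^s)$. The main point is an
analogue of Shidlovskii's zero lemma for such nearly trivial connections
(Theorem~\ref{thm zero}): a horizontal map to a bounded module cannot be small on a
polynomial vector of degree $O(p^s)$. Its proof combines a Fuchs relation modulo a power
of $p$ with two classical devices, the saturation of lattices of G\'erard and Levelt
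\cite{GL} and the elementary modifications of Langton \cite{La}.

Sections \ref{sec 2} and \ref{sec 3} treat general Fuchsian systems and contain the zero
lemma. Section~\ref{sec 4} introduces the KZ equations and their shift operators.
We prove (A) and (B) in Section~\ref{sec 5} and (C) in Section~\ref{sec 6}.

\section{On lattices}
\label{sec 2}

Let $K$ be a complete discretely valued extension of $\Q_p$, with $|p|=1/p$, ring of
integers $\OO$, uniformizer $\pi$ and residue field $\Bbbk$. The symbol $|\cdot|$ always
denotes a $p$-adic norm, and the letter $q$ a power of $p$. Let $E$ be the completion of
$K(z_1,\dots,z_n)$ for the Gauss norm, and $\OO_E$ its ring of integers. For an operator
$D$ we put $D^{[k]}=D^k/k!$.

The operators $(\partial/\partial z_i)^{[k]}$ preserve $\OO_E$. A rational function over
$\Bbbk$ killed by all of them with $k\ge1$ is constant. By successive approximation, the
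field of constants of $E$ is $K$.

\subsection{Bounded modules}

A \emph{differential module} is a finite-dimensional $E$-vector space with commuting
covariant derivatives $\nabla_1,\dots,\nabla_n$. They satisfy
\begin{equation}
\label{leib}
\nabla_i^{[k]}(fw)=\sum_{j=0}^k\partial_i^{[k-j]}(f)\,\nabla_i^{[j]}w,
\qquad
\nabla_i^{[j]}\nabla_i^{[k]}=\binom{j+k}{j}\nabla_i^{[j+k]}.
\end{equation}

\begin{defn}
A lattice is \emph{$q$-stable} if it is preserved by all $\nabla_i^{[k]}$ with $k<q$.
A module is \emph{solvable} if it has a $q$-stable lattice for every $q$. It is
\emph{bounded} if one lattice is $q$-stable for all $q$.
\end{defn}

We give a bounded module the norm defined by such a lattice, so that
$|\nabla_i^{[k]}w|\le|w|$. Quotients of solvable modules are solvable. The next lemma is
classical in one variable, see \cite{Ro,DR}.

\begin{lem}
\label{lem bdd}
An irreducible solvable module $N$ is bounded.
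\end{lem}

\begin{proof}
Fix a lattice $N_0$, and let $N_q$ be the smallest $q$-stable lattice containing it.
The increasing union $N_\infty=\bigcup_qN_q$ is preserved by all $\nabla_i^{[k]}$.
Hence $\bigcap_j\pi^jN_\infty$ is a differential submodule. If it were $N$, then
$N_0\subset\pi N_q$ for some $q$, and minimality would give $N_q\subset\pi N_q$, which is
impossible. So it is zero. Thus $N_\infty$ is the unit ball of a norm on $N$, and it is a
lattice because $E$ is complete.
\end{proof}

\subsection{Fuchsian systems}
\label{sec fuchs}

From here to the end of Section~\ref{sec 3} there is a single variable $x$, and $\Bbbk$ is
algebraically closed. Let $R$ be the valuation ring of the Gauss norm on $K(x)$.
Fix a set $\Sigma\subset\OO$ of $\nu\ge1$ points that are distinct modulo $\pi$, and put
$\Delta=\prod_{a\in\Sigma}(x-a)\in R^\times$.

Let $T$ be a $K$-vector space of dimension $r$ with a chosen basis. The basis defines a
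norm on $T\ox E$ and an $R$-lattice $\La_0\subset T\ox K(x)$. Let $\Om_a\in\End T$ for
$a\in\Sigma$, and put $\Om_\infty=-\sum_{a\in\Sigma}\Om_a$. We assume that the eigenvalues
of all these operators are integers, and we fix an integer $\la_0\ge1$ such that they lie
in $[-\la_0,\la_0]$. Fix $c\ge1$ with $|\Om_a|\le c$. For $\ep\in\Z_p$ put
\[
\nabla=\nabla^\ep=\frac d{dx}-\ep B,\qquad B=\sum_{a\in\Sigma}\frac{\Om_a}{x-a}\,.
\]
A lattice will now be an $R$-lattice in $T\ox K(x)$. Completion identifies these with the
$\OO_E$-lattices in $T\ox E$. If $w\in T[x]$ has degree at most $d$, then
\begin{equation}
\label{deg}
\Delta^k\,\nabla^kw\in T[x]\quad\text{has degree at most}\quad d+k\nu .
\end{equation}

Define matrices $A_k$ by $\nabla^{[k]}v=A_kv$ for $v\in T$. Writing $f^{[k]}$ for the
$k$th divided derivative of $f$, we get from \eqref{leib}
\begin{equation}
\label{rec}
A_0=1,\qquad kA_k=-\ep\sum_{j=0}^{k-1}A_jB^{[k-1-j]},\qquad
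B^{[k-1]}=(-1)^{k-1}\sum_{a\in\Sigma}\frac{\Om_a}{(x-a)^k}\,.
\end{equation}

\begin{lem}
\label{lem small}
Let $\ep\ne0$, $k\ge1$ and $c|\ep|k\le1$. Then
\[
|A_k|\le c|\ep|k,\qquad \Big|\frac k\ep A_k+B^{[k-1]}\Big|\le c^2|\ep|k .
\]
In particular, $\La_0$ is $q$-stable if $c|\ep|q\le1$.
\end{lem}

\begin{proof}
Both estimates follow from \eqref{rec} by induction, since $|1/k|\le k$ and
$|B^{[j]}|\le c$.
\end{proof}

Only the bound $|B|\le c$ was used here. So the lemma also applies to each partial
derivative of a connection in several variables.

\subsection{Saturation}

The following lemma adapts the saturation argument of \cite{GL} to divided derivatives.

\begin{lem}
\label{lem sat}
Let $\nabla$ be solvable, let $\La$ be a $q$-stable lattice with $q\ge p$, and put
$X=\nabla^{[q]}$. Let $v$ run over a set of generators of $\La$. Then the vectors $X^jv$
with $0\le j<r$ generate a $pq$-stable lattice contained in $p^{1-r}\La$.
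\end{lem}

\begin{proof}
The operator $(\nabla^{[q/p]})^p$ is a unit multiple of $pX$, so
$X^j\La\subset p^{-j}\La$.

If $M$ is a $q$-stable lattice, then $X(fw)-fXw\in M$ for $f\in R$ and $w\in M$.
Also $X$ commutes with every $\nabla^{[k]}$. Put $\La^{(0)}=\La$ and
$\La^{(j+1)}=\La^{(j)}+X\La^{(j)}$. By induction, $\La^{(j)}$ is a $q$-stable lattice
generated by the $X^iv$ with $i\le j$.

All the $\La^{(j)}$ lie in any $pq$-stable lattice containing $\La$, so their union $\La'$
is a lattice. It is $pq$-stable, because $\nabla^{[jq+k]}$ is a unit multiple of
$X^j\nabla^{[k]}$ for $j<p$ and $k<q$.

Consider the images of the $\La^{(j)}$ in the $r$-dimensional space $\La'/\pi\La'$.
Since $X$ preserves $\pi\La'$, the first image is nonzero, and the chain is stationary as
soon as two consecutive terms agree. Hence $\La^{(r-1)}$ maps onto $\La'/\pi\La'$, and
$\La^{(r-1)}=\La'$ by Nakayama's lemma.
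\end{proof}

\subsection{Fuchs relation modulo $q$}

A lattice $\La$ defines a coherent sheaf $\cF(\La)$ on $\PP^1_\OO$. Its sections over an
open set $U$ are the vectors of $T\ox K(x)$ that are regular on the generic fiber of $U$
and, if $U$ meets the special fiber, lie in $\La$. This sheaf is reflexive on a regular
surface, hence locally free. Its reduction $\bar\cF(\La)$ is a vector bundle on
$\PP^1_\Bbbk$ with generic fiber $\La/\pi\La$. The global sections of the twist
$\cF(\La)(d)$ are the polynomial vectors of degree at most $d$ that lie in $\La$.

Put $\mu_0=r(\nu+1)\la_0$.

\begin{lem}
\label{lem fuchs}
Let $\La$ be $pq$-stable. Let $\cB\subset\bar\cF(\La)$ be a subbundle whose generic fiber
is preserved by $\nabla^{[k]}$ for $k<q$. Then
\[
\deg\cB\equiv\ep\mu\pmod q\qquad\text{for some integer }\mu\in[-\mu_0,\mu_0].
\]
\end{lem}

\begin{proof}
By the Leibniz rule the hypotheses pass to exterior powers. So we may assume that $\cB$ is
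a line bundle, with the eigenvalues of the $\Om_a$ now in $[-r\la_0,r\la_0]$.

Let $\beta_0$ be a nonzero rational section of $\cB$. If
$\nabla^{[q-1]}(x^i\beta_0)$ vanished for all $0\le i<q$, then \eqref{leib} would give
$\nabla^{[q-1-i]}\beta_0=0$ successively for these $i$, and finally $\beta_0=0$. So some
$\beta=\nabla^{[q-1]}(x^i\beta_0)$ is nonzero. For $0<k<q$ the number $\binom{q-1+k}k$ is
divisible by $p$, and $\nabla^{[q-1+k]}$ preserves $\La$. Therefore
\[
\nabla^{[k]}\beta=0\qquad\text{for }0<k<q .
\]

Take a point $\bar a\in\PP^1(\Bbbk)$ and a lift $a$, chosen in $\Sigma\cup\{\infty\}$ when
this is possible. Otherwise put $\Om_a=0$. Let $y=x-a$ and $\theta=y\nabla$ for finite
$a$, and let $y=1/x$ and $\theta=-x\nabla$ for $a=\infty$. For finite $a$ we have
$\binom\theta k=y^k\nabla^{[k]}$. For $a=\infty$ and $k\ge1$, the operator
$\binom\theta k$ is an integral combination of the $x^j\nabla^{[j]}$ with $1\le j\le k$.

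Hence for $0<k<q$ the operators $\binom\theta k$ kill $\beta$. They also preserve the
stalk $\cF_{\bar a}$ of $\cF(\La)$, since $\theta$ has no pole in the residue disc of
$\bar a$. For $o\in\Z$ we have $\binom\theta k\,y^o=y^o\binom{\theta+o}k$, and
$\binom{\theta+o}k$ is an integral combination of the $\binom\theta j$ with $j\le k$.
So $\binom{\theta+o}k$ preserves both $\cF_{\bar a}$ and $y\cF_{\bar a}$. On the
$\OO$-lattice $\cF_{\bar a}/y\cF_{\bar a}\subset T$ it acts as $\binom{o-\ep\Om_a}k$.

Now let $o$ be the order of $\beta$ at $\bar a$. The value of $y^{-o}\beta$ at $\bar a$ is
a nonzero vector in the reduction of this $\OO$-lattice, and it is killed by
$\binom{o-\ep\Om_a}k$ for $0<k<q$. Choose a basis of the lattice in which $\Om_a$ is
triangular. We find an eigenvalue $\la_a$ of $\Om_a$ such that
\[
\binom{o-\ep\la_a}k\equiv0\pmod p\qquad\text{for }0<k<q .
\]
By Lucas' theorem, $o\equiv\ep\la_a\pmod q$. Summing over $\bar a$ proves the lemma.
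\end{proof}

\section{Zero lemma}
\label{sec 3}

\subsection{Sequences of nearly trivial connections}

Assume that $T=T_1\oplus\dots\oplus T_l$, where the $T_j$ are absolutely irreducible and
pairwise nonisomorphic as modules over the operators $\Om_a$. Choose the basis of $T$
compatibly with this decomposition. Consider a sequence of nonzero $\ep_i\in\Z_p$ with
$\ep_i\to0$, and horizontal $E$-linear maps to bounded modules
\[
\ell_i\colon(T\ox E,\nabla^{\ep_i})\longrightarrow N_i,
\]
whose restriction to each $T_j\ox E$ has operator norm $1$. Then
\begin{equation}
\label{contr}
|\ell_i(\nabla^{[k]}w)|\le|\ell_i(w)|\le|w|\qquad\text{for all }k,\ w .
\end{equation}
In the proofs we omit the index $i$. Limits refer to $i\to\infty$, and constants do not
depend on $i$.

\subsection{Polynomials of small degree}

Let $w\in T[x]$ have degree at most $d$, where $c|\ep|d\le1$. For $k\le d$,
Lemma~\ref{lem small} and \eqref{leib} give $|\nabla^{[k]}w-w^{[k]}|\le c|\ep|d\,|w|$.
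By Taylor's formula, the coefficient of $x^j$ in $w$ is
$\sum_k\binom kj(-x)^{k-j}w^{[k]}$. With \eqref{contr} we obtain
\begin{equation}
\label{coef}
|\ell(v)|\le\max\big(|\ell(w)|,\ c|\ep|d\,|w|\big)
\quad\text{for every coefficient $v\in T$ of $w$.}
\end{equation}

\begin{lem}
\label{lem zero}
If $w_i\in T[x]$, $|w_i|=1$ and $|\ep_i|\deg w_i\to0$, then
$\liminf|\ell_i(w_i)|>0$.
\end{lem}

\begin{proof}
Suppose that $|\ell(w)|\to0$ along a subsequence. By \eqref{coef} there are constant
vectors $v\in T$ with $|v|=1$ and $|\ell(v)|\to0$.

We claim that if $v\in T$ is any bounded sequence with $|\ell(v)|\to0$, then
$|\ell(\Om_av)|\to0$ for all $a$. Let $q$ be the least power of $p$ with
$|\ep|q\ge\max(|\ep|,|\ell(v)|)^{1/2}$. Then $|\ep|q\to0$ and $|\ell(v)|/(|\ep|q)\to0$.
For $k=q,2q,\dots,\nu q$ we have $|k|\le1/q$, so Lemma~\ref{lem small} and \eqref{contr}
give
\[
\Big|\sum_{a\in\Sigma}\frac{\ell(\Om_av)}{(x-a)^k}\Big|
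\le\max\Big(\frac{|\ell(v)|}{|\ep|q},\ c^2|\ep|k\,|v|\Big)\longrightarrow0 .
\]
The elements $(x-a)^{-q}$ are nonzero and distinct modulo $\pi$. So the Vandermonde matrix
of this system is invertible over $R$, and the claim follows.

By the density theorem, the $\Om_a$ generate the unital algebra $\prod_j\End T_j$.
Hence $|\ell(Xv)|\to0$ for each matrix unit $X$ of this algebra. Along a subsequence, one
fixed coordinate of $v$ has norm $1$; say it belongs to $T_j$. Then the norm of $\ell$ on
$T_j\ox E$ tends to zero, a contradiction.
\end{proof}

\subsection{Polynomials of degree $O(p^s)$}

\begin{thm}
\label{thm zero}
For every integer $C\ge1$ there is a finite set $\Phi\subset\Q$, depending only on
$C,r,\nu,\la_0$, with the following property. Suppose that the $\nabla^{\ep_i}$ are
solvable and that
\[
\ep_i=p^{s_i}u_i,\qquad s_i\to\infty,\qquad u_i\in\Z_p,\qquad u_i\to u\notin\Phi .
\]
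If $w_i\in T[x]$, $|w_i|=1$ and $\deg w_i\le Cp^{s_i}$, then $\liminf|\ell_i(w_i)|>0$.
\end{thm}

\begin{proof}
Put $C_1=C+r\nu$. Let $\Phi$ consist of the numbers $\pm j/\mu$ with $1\le j\le rC_1$ and
$1\le\mu\le\mu_0$. Since $u\notin\Phi$, there is a power $L$ of $p$ such that
\begin{equation}
\label{gap}
u\mu\not\equiv-j\pmod L\qquad\text{for }1\le j\le rC_1,\quad-\mu_0\le\mu\le\mu_0 .
\end{equation}
Fix $J\ge0$ with $c\le p^J$, and put $q_0=p^{s-J}$ and $q=Lp^s$. By Lemma~\ref{lem small},
$\La_0$ is $q_0$-stable. We assume that $|\ell(w)|\to0$ and construct vectors of degree
$o(p^s)$ that contradict Lemma~\ref{lem zero}.

\smallskip
\emph{Step 1: a nearly horizontal subspace.}
Let $\Gamma\subset\La_0$ be the $R$-span of the images of $w$ under all products of the
operators $\nabla^{[k]}$, $k<q_0$. It is preserved by these operators, and
$|\ell(\gamma)|\le|\ell(w)|$ for $\gamma\in\Gamma$.

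Let $\Gamma_j$ be the span of the images under products of at most $j$ operators. As in
Lemma~\ref{lem sat}, the images of the $\Gamma_j$ in $\Gamma/\pi\Gamma$ are nonzero and
increase strictly until they fill that space. So $\Gamma=\Gamma_{r-1}$. By \eqref{deg},
$\Gamma$ is generated by polynomial vectors of degree at most $C_1p^s$.

Let $\pi^{e_1},\dots,\pi^{e_r}$ be the elementary divisors of $\Gamma$ in $\La_0$, where
$0=e_1\le\dots\le e_r\le\infty$. Since $\ell$ has norm $1$, we have $e_r\to\infty$.
Passing to a subsequence, we find $1\le\rho<r$ such that $e_1,\dots,e_\rho$ are constant
and $e_{\rho+1}\to\infty$. Put $b=e_1+\dots+e_\rho$. Among the polynomial generators of
$\Gamma$ choose $\gamma_1,\dots,\gamma_\rho$ with
$|\gamma_1\wedge\dots\wedge\gamma_\rho|=|\pi|^b$.

Let $Z$ be the $K(x)$-span of these vectors, and let $Z_0=Z\cap\La_0$. Regard $Z$ as a
subbundle of the trivial bundle on $\PP^1_K$. The section
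$\gamma_1\wedge\dots\wedge\gamma_\rho$ of its determinant shows that
\begin{equation}
\label{degZ}
\deg Z\ge-rC_1p^s .
\end{equation}
We have $\pi^bZ_0\subset\Gamma$, so $\ell$ tends to zero uniformly on $Z_0$. The distance
from any $\gamma\in\Gamma$ to $Z$ is
\[
\frac{|\gamma_1\wedge\dots\wedge\gamma_\rho\wedge\gamma|}
{|\gamma_1\wedge\dots\wedge\gamma_\rho|}\le|\pi|^{e_{\rho+1}} .
\]
Hence there are integers $e\to\infty$ such that $Z_0+\pi^e\La_0$ is $q_0$-stable.

\smallskip
\emph{Step 2: modifications along $Z$.}
The ratio $pq/q_0$ is constant. Apply Lemma~\ref{lem sat} to $\La_0$ a fixed number of
times, and use \eqref{deg}. We get constants $b_1,C_2$ and a $pq$-stable lattice $\La$
such that
\[
\La_0\subset\La\subset\pi^{-b_1}\La_0
\]
and $\La$ is generated by polynomial vectors of degree at most $C_2p^s$.

Write $k<pq$ as $k=k_0+k_1q_0/p$ with $0\le k_0<q_0/p$. Then $k_1$ is bounded, and
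$\nabla^{[k]}$ is a unit multiple of $\nabla^{[k_0]}(\nabla^{[q_0/p]})^{k_1}/k_1!$\,.
So $\nabla^{[k]}(Z\cap\La)$ lies in $Z+\pi^{e-O(1)}\La$, and it also lies in $\La$.
We can therefore choose integers $t\to\infty$ such that
\[
\nabla^{[k]}(Z\cap\La)\subset(Z\cap\La)+\pi^t\La\quad(k<pq),
\qquad |\ell(\gamma)|\le|\pi|^t\quad(\gamma\in Z\cap\La).
\]
It follows that the lattices
\[
M_j=\La+\pi^{-j}(Z\cap\La),\qquad 0\le j\le t,
\]
are $pq$-stable, and that $|\ell|\le|\pi|^{-b_1}$ on $M_t$.

For $j<t$ put $\cB_j=\cF(M_{j+1})/\cF(M_j)$. Multiplication by $\pi$ embeds $\cB_j$ in
$\bar\cF(M_j)$. The cokernel embeds in the constant sheaf $M_j/\pi M_{j+1}$, so $\cB_j$ is
a subbundle. Its generic fiber $\pi M_{j+1}/\pi M_j$ is the image of $Z\cap M_j$. This
fiber has dimension $\rho$ and is preserved by $\nabla^{[k]}$ for $k<q$.

The saturated subsheaf $Z\cap\cF(M_j)$ of $\cF(M_j)$ is reflexive, hence locally free.
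Its reduction has rank $\rho$ and degree $\deg Z$, and it injects into $\cB_j$.
By \eqref{degZ}, $\deg\cB_j\ge-rC_1p^s$. On the other hand, Lemma~\ref{lem fuchs} shows
for large $i$ that $\deg\cB_j=p^s\delta$ with an integer $\delta\equiv u\mu\pmod L$.
Comparing with \eqref{gap}, we conclude that
\begin{equation}
\label{pos}
\deg\cB_j\ge0,\qquad 0\le j<t .
\end{equation}

\smallskip
\emph{Step 3: counting sections.}
Consider the torsion sheaf $\cQ=\cF(M_t)/\cF(\La_0)$. It is filtered by the $\cB_j$ and by
the sheaves
\[
\cF(\La_0+\pi^j\La)/\cF(\La_0+\pi^{j+1}\La),\qquad 0\le j<b_1 .
\]
Each of the latter is a vector bundle on $\PP^1_\Bbbk$ of rank at most $r$. Its twist by
$C_2p^s$ is generically generated by global sections, so its degree is at least
$-rC_2p^s$. Adding Euler characteristics and using \eqref{pos}, we get a constant $C_3>0$
such that for all $d\ge0$
\[
\operatorname{length}_\OO H^0(\cQ(d))\ge t(d+1)-C_3p^s .
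\]
Take $d=\lceil2C_3p^s/t\rceil$. Then $d=o(p^s)$, and the length is at least $t(d+1)/2$.

The bundle $\cF(\La_0)$ is trivial, so $H^1(\cF(\La_0)(d))=0$ and
\[
H^0(\cQ(d))=H^0(\cF(M_t)(d))\big/H^0(\cF(\La_0)(d)).
\]
This is a quotient of two $\OO$-lattices of rank $r(d+1)$. One of its cyclic factors
therefore has length at least $t/(2r)$. In other words, there is a polynomial vector
$w'\in M_t$ of degree at most $d$ with $|w'|\ge|\pi|^{-t/(2r)}$. Since
$|\ell(w')|\le|\pi|^{-b_1}$, we have $|\ell(w')|/|w'|\to0$. But $|\ep|d\to0$, so this
contradicts Lemma~\ref{lem zero}.
\end{proof}

\section{KZ equations}
\label{sec 4}

\subsection{KZ equations and periodic pencils}
\label{sec KZ}

Let $\g$ be a simple Lie algebra and $V=V_1\ox\dots\ox V_n$ a tensor product of
finite-dimensional $\g$-modules. Scale the invariant form so that the scalar product of
any two weights is an even integer. Let $\Om_{ij}$ be the corresponding Casimir tensor,
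acting in $V_i\ox V_j$. The KZ connection is
\begin{equation}
\label{KZ}
\nabla^h=d-h\sum_{i<j}\Om_{ij}\,d\log(z_i-z_j).
\end{equation}
The usual parameter $1/\kappa$ is a fixed integer multiple of $h$. For $\mathfrak{sl}_2$
we may take $1/\kappa=4h$, so that for odd $p$ the condition $h\in\Z_p$ means
$1/\kappa\in\Z_p$.

We need only the following properties of \eqref{KZ}. Let $f_a(z_1,\dots,z_n)$ be $\nu$
pairwise nonproportional polynomials of degree one. Let $\Om_a$ be operators on a
finite-dimensional space $V$. Assume that these data are defined over
$\overline\Q\subset\CC$, and that
\begin{equation}
\label{pencil}
\nabla^h=d-h\sum_a\Om_a\,d\log f_a
\end{equation}
is flat for all $h$.

\begin{defn}[cf.\ \cite{EV1}]
\label{def per}
We call \eqref{pencil} a \emph{semisimple periodic pencil} if
\begin{enumerate}
\item[(i)] the $\Om_a$ and $\sum_a\Om_a$ have integer eigenvalues;
\item[(ii)] $V$ is semisimple as a module over the $\Om_a$;
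\item[(iii)] the trace of the complex monodromy along each loop is invariant under
$h\mapsto h+1$.
\end{enumerate}
\end{defn}

\begin{lem}
The KZ connection \eqref{KZ} is a semisimple periodic pencil.
\end{lem}

\begin{proof}
With our normalization, the quadratic Casimir element acts on each irreducible $\g$-module
by an even integer. The eigenvalues of $\Om_{ij}$ and of $\sum\Om_{ij}$ are halves of
integral combinations of such numbers, which gives (i). The $\Om_{ij}$ are self-adjoint
for a product of Hermitian forms invariant under the compact form of $\g$, which gives
(ii).

By the Drinfeld--Kohno theorem \cite[Chapter XIX]{Ka}, the monodromy representation,
expanded in powers of $h$, is equivalent to the $R$-matrix representation of the quantum
group with parameter $e^{\pi\sqrt{-1}\,h}$. With our normalization the traces of the
latter are rational functions of $e^{2\pi\sqrt{-1}\,h}$. The monodromy traces are entire
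in $h$, so (iii) follows.
\end{proof}

From now on we fix a semisimple periodic pencil. Let $G\subset GL(V)$ be the smallest
algebraic subgroup whose Lie algebra contains all $\Om_a$. It is connected, and by (ii) it
is reductive. Every representation $W$ of $G$ is a direct summand of a \emph{tensor
construction}, that is, of a direct sum of tensor products of copies of $V$ and $V^*$.
The $\Om_a$ and their sum act on $W$ with integer eigenvalues. A subspace is $G$-stable
exactly when it is stable under the $\Om_a$. We write $W_h$ for the space of rational
$W$-valued functions with the connection \eqref{pencil}.

\subsection{Invariant subspaces over rational functions}

The \emph{generic line} is $z=\alpha+\beta x$, where the coordinates of $\alpha$ and
$\beta$ are new indeterminates. On it the connection becomes
\begin{equation}
\label{line}
\frac d{dx}-h\sum_a\frac{\Om_a}{x-x_a},
\end{equation}
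where $x_a$ is the root of $f_a(\alpha+\beta x)$.

\begin{lem}
\label{lem const}
Let $h\notin\Q$ lie in a field of characteristic zero over which the pencil and $W$ are
defined. Every horizontal subspace of $W_h$ has the form $W'_h$ for a subrepresentation
$W'\subset W$. Consequently, the differential Galois group of $V_h$ over the rational
functions is $G$.
\end{lem}

\begin{proof}
On the generic line, a horizontal subspace defines a subbundle of the trivial bundle on
$\PP^1$ with a logarithmic connection. Its degree is minus the sum of the traces of the
residues, so it lies in $h\Z\cap\Z=0$. A subbundle of degree zero of a trivial bundle is
constant. Thus the subspace is constant along the generic line, and hence constant.
Being horizontal, it is stable under the $\Om_a$.

Applying this to graphs of morphisms, we see that the tensor functor $W\mapsto W_h$ is
fully faithful. Its image is closed under subobjects, which gives the last assertion.
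\end{proof}

For irrational complex $h$ the singularities are regular, so $G$ is the Zariski closure of
the monodromy group.

\subsection{Shift operators}

\begin{lem}
\label{lem shift}
The isomorphism classes of irreducible summands $W$ of a tensor construction admit a
permutation $\tau$ such that $W_h\cong(\tau W)_{h-1}$ for every $h\notin\Q$. This holds
over any field containing $h$ and a number field over which the pencil and the summands
are defined.
\end{lem}

\begin{proof}
First let $h\in\CC\setminus\Q$. By Lemma~\ref{lem const} and the Riemann--Hilbert
correspondence \cite{De}, the monodromy representations of the $W_h$ are irreducible, and
they are nonisomorphic for nonisomorphic $W$. The same holds at $h-1$. By (iii), the
monodromy representations of the whole tensor construction at $h$ and $h-1$ have equal
characters. Being semisimple, they are isomorphic. This defines a permutation $\tau_h$.

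Some permutation $\tau$ equals $\tau_h$ for uncountably many $h$. Traces are entire in
$h$, so $W_h$ and $(\tau W)_{h-1}$ have equal monodromy traces for all $h$. Hence they are
isomorphic for all irrational $h$.

Horizontal maps are the solutions of linear equations over the field generated by $h$ and
the number field. That field embeds in $\CC$, and invertibility is an open condition.
The last assertion follows.
\end{proof}

For an integer $m\ge0$, a \emph{shift operator} is an isomorphism
\[
S\colon W_h\longrightarrow(\tau^mW)_{h-m}.
\]
Choose $\la_0\ge1$ so that the eigenvalues of the $\Om_a$ and of $\sum\Om_a$ in the tensor
construction lie in $[-\la_0,\la_0]$.

\begin{lem}
\label{lem degS}
The matrix $\prod_af_a^{m\la_0}\cdot S$ is polynomial, of degree at most
$m\la_0(\nu+1)$.
\end{lem}

\begin{proof}
It suffices to check this on the generic line. There $S$ is a rational solution of a
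Fuchsian system, so it has no poles away from the $x_a$ and $\infty$. At one of these
points, let $y^oS_0$ be the leading term of $S$ in the local coordinate $y$. Then
\[
oS_0=(h-m)\,\Om_aS_0-h\,S_0\Om_a .
\]
Hence $o=(h-m)\la'-h\la$ for some eigenvalues $\la,\la'$. Since $h$ is irrational,
$\la=\la'$ and $o=-m\la\ge-m\la_0$.
\end{proof}

\section{Invariant subbundles of KZ equations}
\label{sec 5}

\subsection{The $p$-adic setting}
\label{sec setting}

Fix an embedding $\overline\Q\subset\overline\Q_p$. Assume that the $f_a$ have integral
coefficients, and that their reductions are nonconstant and pairwise nonproportional.
\emph{For the KZ equations this holds for every $p$.} Fix $h\in\Z_p\setminus\Q$.

Let $K$ be a finite extension of $\Q_p$, enlarged as needed, and let $E$ be as in
Section~\ref{sec 2}. Put $\overline E=E\ox_K\overline\Q_p$. This is a differential field
with field of constants $\overline\Q_p$. An \emph{invariant subbundle} of $W$ is a
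$\nabla^h$-stable subspace of $W\ox\overline E$. Every such subspace, and every horizontal
map between such subspaces, is defined over $E$ for a large enough $K$.

Write
\[
h=m_s+p^su_s,\qquad m_s\in\Z,\quad 0\le m_s<p^s,\quad u_s\in\Z_p .
\]
By Lemma~\ref{lem small}, a connection with parameter $h-m_s$ has a $q$-stable lattice
once $s$ is large. Transporting this lattice by a shift operator, we see that
\emph{$W\ox E$ is solvable}.

To restrict to the generic line, complete $K(\alpha,\beta)$ for the Gauss norm. Extend it
to a complete discretely valued field $K'$ with the same uniformizer and an algebraically
closed residue field. The substitution $z=\alpha+\beta x$ embeds $E$ isometrically in the
field $E'$ of analytic elements in $x$ over $K'$. The points $x_a$ are integral and
distinct modulo $\pi$, so \eqref{line} is a system as in Section~\ref{sec fuchs}.
The identity
\[
\Big(\sum_i\beta_i\nabla_i\Big)^{[k]}
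=\sum_{k_1+\dots+k_n=k}\ \prod_i\beta_i^{k_i}\nabla_i^{[k_i]}
\]
shows that solvable modules restrict to solvable ones, and that bounded modules restrict
isometrically to bounded ones.

\begin{lem}
\label{lem digits}
The sequence $(u_s)$ has infinitely many limit points in $\Z_p$.
\end{lem}

\begin{proof}
Suppose there are finitely many, and choose $e$ such that they are distinct modulo $p^e$.
For large $s$, the number $u_s$ is congruent to one of them modulo $p^{e+1}$. So the first
$e$ digits of $u_s$ determine the next digit. The expansion of $h$ is then eventually
periodic, and $h$ is rational.
\end{proof}

\subsection{Convergence of shift operators}

\begin{thm}
\label{thm est}
Let $W_1,\dots,W_l$ be pairwise nonisomorphic irreducible representations of $G$. There is
an infinite set $\mathcal S$ of positive integers with the following property.
Let $\ell_j\colon W_j\ox E\to N$ be nonzero horizontal maps to a bounded module.
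Let $S_{j,s}$ be the shift operator of $W_j$ for $m=m_s$, scaled so that
$\ell_jS_{j,s}^{-1}$ has norm $1$. Then the matrices $S_{j,s}$, $s\in\mathcal S$, are
bounded, and there is $\delta>0$ such that
\begin{equation}
\label{est}
\Big|\sum_j\ell_j(w_j)\Big|\ \ge\ \delta\,\limsup_{s\in\mathcal S}\ \max_j|S_{j,s}w_j|
\qquad\text{for all }w_j\in W_j\ox E .
\end{equation}
\end{thm}

\begin{proof}
Place all $W_j$ in one tensor construction and put $C=\la_0(\nu+1)+1$. Let $\Phi$ be the
set given by Theorem~\ref{thm zero} for $r=\sum\dim W_j$. By Lemma~\ref{lem digits} we can
choose $\mathcal S$ so that $u_s\to u\notin\Phi$ along $\mathcal S$, and so that the
permutation $\tau^{m_s}$ does not depend on $s\in\mathcal S$.

On the generic line, apply Theorem~\ref{thm zero} to $T=\bigoplus_j\tau^{m_s}W_j$, the
parameters $\ep=p^su_s$, and the maps $\ell^{(s)}=\sum_j\ell_jS_{j,s}^{-1}$. The theorem
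holds for every sequence of vectors. So there is $\delta>0$ such that, for all large
$s\in\mathcal S$,
\[
|\ell^{(s)}(w)|\ge\delta|w|\qquad\text{for all $w\in T[x]$ with $\deg w\le Cp^s$.}
\]

Let the $w_j$ be fixed polynomial vectors in $z$. By Lemma~\ref{lem degS}, the vector
$\prod_af_a^{m_s\la_0}\,(S_{j,s}w_j)_j$ is polynomial of degree at most $Cp^s$ for large
$s$. Since $|f_a|=1$, we obtain \eqref{est} for such $w_j$.

Taking constant $w_j$ shows that the $S_{j,s}$ are bounded. Clearing a common denominator
gives \eqref{est} for rational $w_j$. Both sides of \eqref{est} are now continuous in the
$w_j$, so the inequality holds in general.
\end{proof}

By the choice of scaling we also have
\begin{equation}
\label{upper}
|\ell_j(w_j)|\le|S_{j,s}w_j| .
\end{equation}

\subsection{The minimal subbundle}

Every $y_0\in W\ox E$ is the initial value of a unique formal solution
$y(t)\in W\ox E[[t_1,\dots,t_n]]$ of the equations at the point $z+t$. We call it the
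\emph{generic solution} through $y_0$. It is \emph{bounded} if its coefficients are
bounded.

\begin{thm}
\label{thm min}
Let $W$ be an irreducible representation of $G$.
\begin{enumerate}
\item[(i)] $W$ has a unique minimal nonzero invariant subbundle $Y_W$.
\item[(ii)] If $Y_W\cong Y_{W'}$ as differential modules, with $W'$ irreducible, then
$W\cong W'$.
\item[(iii)] The generic solution through $y_0$ is bounded if and only if $y_0\in Y_W$.
\item[(iv)] Let $g$ be the rank of $Y_W$. For an infinite sequence of $s$ there are
polynomial vectors $I_{s,1},\dots,I_{s,g}$ of degree $O(p^s)$, with coefficients in $\OO$,
that satisfy $\nabla^hI_{s,j}\equiv0\pmod{p^s}$. The norms
$|I_{s,1}\wedge\dots\wedge I_{s,g}|$ are bounded away from zero, and the span of these
vectors converges to $Y_W$ in the Grassmannian of $W\ox E$.
\end{enumerate}
\end{thm}

\begin{proof}
We work with quotients of $W^*\ox E$. Let $\ell$ and $\ell'$ be nonzero horizontal maps
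from $W^*\ox E$ to bounded modules. Let $S_s$ and $\gamma_sS_s$, with
$\gamma_s\in K^\times$, be the shift operators scaled for $\ell$ and $\ell'$ respectively.
By Theorem~\ref{thm est} and \eqref{upper}, both sequences are bounded and bounded away
from zero along $\mathcal S$. So the same is true of $\gamma_s$. By \eqref{est} and
\eqref{upper},
\begin{equation}
\label{ker}
\ker\ell=\{w\mid S_sw\to0\text{ along }\mathcal S\}=\ker\ell' .
\end{equation}
By Lemma~\ref{lem bdd}, every irreducible quotient of $W^*\ox E$ is bounded. Hence there
is exactly one irreducible quotient $\ell\colon W^*\ox E\to N$, and it is the only nonzero
bounded quotient. This remains true after enlarging $K$. We obtain (i), with $Y_W$ the
annihilator of $\ker\ell$.

Suppose that nonisomorphic irreducible representations $W_1,W_2$ have the same irreducible
quotient $N$. Choose $w_1,w_2$ with $\ell_1(w_1)=-\ell_2(w_2)\ne0$. Then \eqref{est} gives
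$S_{1,s}w_1\to0$, which contradicts \eqref{upper}. Dualizing gives (ii).

For (iii) we use multi-indices $k$ and Taylor's formula
\[
\langle y(t),w(z+t)\rangle=\sum_k\langle y_0,\nabla^{[k]}w\rangle\,t^k,
\qquad w\in W^*\ox E .
\]
If $y_0\in Y_W$, these coefficients are bounded because $N$ is bounded. Conversely, let
$y(t)$ be bounded and nonzero. By \eqref{leib}, the formula
$\|w\|=\sup_k|\langle y_0,\nabla^{[k]}w\rangle|$ defines a seminorm on the $E$-vector
space $W^*\ox E$ that no $\nabla^{[k]}$ increases. The quotient by its kernel is a nonzero
bounded module, so this kernel is $\ker\ell$. Thus $y_0$ vanishes on $\ker\ell$.

For (iv), regard the rows of $S_s$ as vectors of $W\ox K(z)$. Write
$\nabla^h_i=\partial_i-hB_i$ in each representation. Horizontality of $S_s$ means that
\[
\partial_iS_s+hS_sB_i=p^su_sB_iS_s .
\]
The rows of the left side are the covariant derivatives of the rows of $S_s$, and the
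right side has norm $O(p^{-s})$. Multiply $S_s$ by $\prod_af_a^{\la_0p^s}$ and by a
sufficiently high fixed power of $p$. By Lemma~\ref{lem degS}, its rows become integral
polynomial solutions modulo $p^s$ of degree $O(p^s)$.

By \eqref{ker}, all these rows tend to zero on $\ker\ell$. Fix a complement to $\ker\ell$;
it has dimension $g$. By \eqref{upper}, $|S_sw|/|w|$ is bounded away from zero on this
complement. So for each $s$ one can choose $g$ rows whose restrictions to the complement
have determinant bounded away from zero. These rows have the required properties.
\end{proof}

\subsection{Parabolicity}

\begin{lem}
\label{lem group}
Let $G$ be a connected reductive group over an algebraically closed field of
characteristic zero, and let $H$ be a closed subgroup. Suppose that every irreducible
$G$-module has a unique irreducible $H$-submodule, and that these submodules are
nonisomorphic for nonisomorphic $G$-modules. Then $H$ is parabolic.
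\end{lem}

\begin{proof}
Let $U$ be the unipotent radical of $H$. By the Borel--Tits theorem
\cite[Section 30.3]{Hu}, there is a parabolic subgroup $P$ that contains the normalizer of
$U$ and whose unipotent radical $U_P$ contains $U$. In particular, $H\subset P$.

Let $W$ be an irreducible $G$-module. The $H$-module $W^U$ is nonzero and semisimple, so it
is the unique irreducible $H$-submodule. It contains the nonzero $H$-submodule $W^{U_P}$.
Hence $W^U=W^{U_P}$. It follows that $U$ and $U_P$ have the same invariants in the ring of
regular functions on $G$. The variety $G/U$ is quasi-affine, so $U=U_P$.

Put $L=P/U_P$. The modules $W^{U_P}$ are the irreducible $L$-modules whose highest weight
is dominant for $G$. Any two irreducible $L$-modules take this form after a twist by one
sufficiently dominant character of $L$. So irreducible $L$-modules stay irreducible and
pairwise nonisomorphic on restriction to $H$. The image $\bar H$ of $H$ in $L$ is
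reductive, and it fixes no nonzero vector in a nontrivial irreducible $L$-module. Thus
$L/\bar H$ is affine and has only constant functions. Hence $\bar H=L$ and $H=P$.
\end{proof}

Let $P$ be the differential Galois group of $(V\ox\overline E,\nabla^h)$, see
\cite[Chapter 2 and Appendix D]{PS}. By Lemma~\ref{lem const} it is a closed subgroup of
$G$ over $\overline\Q_p$, defined up to conjugacy.

\begin{thm}
\label{thm par}
For every $h\in\Z_p\setminus\Q$, the group $P$ is a parabolic subgroup of $G$. For every
representation $W$ of $G$, the invariant subbundles of $W$ correspond bijectively to the
$P$-stable subspaces of $W$, with ranks and inclusions preserved. If $W$ is irreducible,
then $Y_W$ corresponds to the subspace fixed by the unipotent radical of $P$.
\end{thm}

\begin{proof}
Picard--Vessiot theory identifies the tensor category generated by $V\ox\overline E$ with
the category of representations of $P$. Under this equivalence $W\ox\overline E$
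corresponds to the restriction of $W$ to $P$. Parts (i) and (ii) of Theorem~\ref{thm min}
are then the hypotheses of Lemma~\ref{lem group}. The last assertion was shown in the
proof of that lemma.
\end{proof}

\begin{cor}
Every horizontal map $W\ox\overline E\to W'\ox\overline E$ is a constant $G$-equivariant
map. If $W$ is irreducible, no nonzero proper invariant subbundle has an invariant
complement.
\end{cor}

\begin{proof}
The variety $G/P$ is complete and connected, so $P$ and $G$ have the same invariants in
every representation of $G$.
\end{proof}

\section{Existence of proper invariant subbundles}
\label{sec 6}

\subsection{A computation of $p$-curvature}

\begin{lem}
\label{lem curv}
Let $\bar B=\sum_aR_a/(X-b_a)$ have $\nu$ distinct poles, over a field of characteristic
$p>\max(2,\nu)$.
\begin{enumerate}
\item[(i)] If $(d/dX-\bar B)^p=0$, then $R_a^p=R_a$ for all $a$.
\item[(ii)] If $(d/dX-u\bar B)^p=0$ for all $u\in\F_p$, then the $R_a$ commute.
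\end{enumerate}
\end{lem}

\begin{proof}
The coefficient of $(X-b_a)^{-p}$ in the matrix $(d/dX-\bar B)^p$ is
$\prod_{j=0}^{p-1}(-R_a-j)=R_a-R_a^p$. This gives (i).

The matrix $(d/dX-u\bar B)^p$ is a polynomial in $u$ of degree at most $p$. Its
coefficient of $u^p$ is $-\bar B^p$, and its coefficient of $u$ is
$-(d/dX)^{p-1}\bar B=\sum_aR_a(X-b_a)^{-p}$. In case (ii) it is a multiple of $u^p-u$, so
$\bar B^p=\sum_aR_a(X-b_a)^{-p}$. Taking the commutator with $\bar B$ gives
\[
\sum_a\frac{[\bar B,R_a]}{(X-b_a)^p}=0 .
\]
The terms with index other than $a$ have at most a simple pole at $b_a$. So $[\bar B,R_a]$
vanishes at $b_a$ to order at least $p-1$. It has at most $\nu-1$ poles, all simple.
Hence it is zero, and (ii) follows.
\end{proof}

\subsection{Almost all levels}

\begin{thm}
\label{thm proper}
For all sufficiently large $p$, and for all $h\in\Z_p$ outside a set of Haar measure zero,
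the group $P$ contains no simple factor of $G$. For such $p$ and $h$, every irreducible
representation $W$ of $G$ with $\dim W>1$ satisfies
\[
0<\operatorname{rank}Y_W<\dim W .
\]
\end{thm}

\begin{proof}
If $P$ contains no simple factor, then the normal closure of its unipotent radical is the
derived group of $G$. So the second assertion follows from the first and
Theorem~\ref{thm par}. For the first assertion, let $W$ be one of the finitely many simple
ideals of the Lie algebra of $G$. It suffices to prove that $W\ox E$ is reducible.
By Lemma~\ref{lem bdd}, it suffices to prove that it is not bounded.

Fix a number field over which the pencil and the summands of a tensor construction
containing $W$ are defined. Let $K$ be its completion, $f$ the residue degree of $K$, and
$M$ the order of $\tau$. Fix a basis of $W$ over the number field. For large $p$ the
following hold:
\begin{itemize}
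\item the assumption of Section~\ref{sec setting} is satisfied, $p>\max(2,\nu,M)$, and $K$
is unramified;
\item the $\Om_a$ are integral in the chosen basis and, by Burnside's theorem, generate
the full matrix algebra over $\OO$.
\end{itemize}

For almost every $h$, every finite word occurs in the expansion of $h/M$ at infinitely
many positions of each class modulo $f$. Fix such an $h$ and $u\in\{1,\dots,p-1\}$.
Use the words consisting of many zeros followed by the digit $u/M\bmod p$. We get integers
$s\to\infty$ divisible by $f$, and integers $m\ge0$ divisible by $M$, such that
\[
m=o(p^s),\qquad \ep=h-m\equiv up^s\pmod{p^{s+1}} .
\]
Suppose that $W\ox E$ is bounded. Restrict to the generic line, and put $T=W\ox K'$ and
$N=(T\ox E',\nabla^h)$.

\smallskip
\emph{Step 1: a constant stable lattice.}
The unit ball of $N$ has a basis of polynomial vectors $w_1,\dots,w_r$. Let
$S\colon W_h\to W_\ep$ be the shift operator, scaled so that $\ell=S^{-1}$ has norm $1$.
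The image $\La$ of the unit ball under $S$ is stable under all divided derivatives of
$\nabla^\ep$, and it contains the standard lattice. It has the basis
$w_j'=\Delta^{m\la_0}Sw_j$. These vectors are polynomial of degree $o(p^s)$ by
Lemma~\ref{lem degS}, and $|\ell(w_j')|=1$.

By Lemma~\ref{lem zero}, the norms $|w'_j|$ are bounded as $s\to\infty$. So for large $s$,
\eqref{coef} shows that all coefficients of the $w_j'$ lie in $\La$. Thus $\La$ is spanned
by the lattice $T^\circ=\La\cap T$ of constant vectors, and $T^\circ$ stays within a
bounded distance of the standard lattice. In a basis of $T^\circ$, all the matrices $A_k$
of $\nabla^\ep$ are integral.

\smallskip
\emph{Step 2: reduction modulo $p$.}
In this basis write $\max(1,\max_a|\Om_a|)=p^e$. The integer $e$ is bounded. Put
$q=p^{s-e}$ and $R_a=(\ep/q)\Om_a$. The $R_a$ are integral. By \eqref{rec}, we have
$A_k\equiv0\pmod p$ for $0<k<pq$ not divisible by $q$. Put $X=x^q$ and $b_a=x_a^q$. For
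$1\le l\le p$, formula \eqref{rec} now gives
\[
lA_{lq}\equiv-\sum_{j=0}^{l-1}A_{jq}\,(-1)^{l-j-1}\sum_a\frac{R_a}{(X-b_a)^{l-j}}
\pmod p .
\]
This is the recursion \eqref{rec} for the connection
$\bar\nabla=d/dX-\sum_aR_a/(X-b_a)$. Hence $l!\,A_{lq}$ reduces to the matrix of
$\bar\nabla^l$ on constant vectors, for $l\le p$. Since $A_{pq}$ is integral,
$\bar\nabla^p=0$.

If $e\ge1$, then the $R_a$ are nilpotent modulo $p$ and not all zero. This contradicts
Lemma~\ref{lem curv}(i). So $e=0$. Then $T^\circ$ is stable under the full integral matrix
algebra, and hence is homothetic to the standard lattice. Also $R_a\equiv u\Om_a$. Since
$f$ divides $s$, the $q$th power automorphism of the residue field of $K'$ fixes the
reductions of the $\Om_a$ in the original basis. Applying its inverse to the coefficients,
we get
\[
\Big(\frac d{dX}-u\sum_a\frac{\Om_a}{X-x_a}\Big)^p\equiv0\pmod p .
\]
This holds for every $u\in\F_p$. By Lemma~\ref{lem curv}(ii) the $\Om_a$ commute modulo
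$p$. But they generate a full matrix algebra of size $\dim W>1$, a contradiction.
\end{proof}

\subsection{Remarks}

\subsubsection{}
The ranks of the subbundles $Y_W$ determine $P$ up to conjugacy. Indeed, let the highest
weight of $W$ be orthogonal to all simple coroots except $\alpha^\vee$. Then $\alpha$ is a
root of the Levi factor of $P$ exactly when $\operatorname{rank}Y_W>1$. The proof of
Theorem~\ref{thm min} reads these ranks off the shift operators. We do not have a closed
formula for them in terms of the digits of $h$.

\subsubsection{}
Our subbundles are defined over the field of analytic elements. So modulo each power of
$p$ they are regular away from a hypersurface of the special fiber. In \cite{VZ} one
hypersurface, given by the Hasse--Witt determinant, serves for all powers of $p$. We have
not proved this in general.

\subsubsection{}
The irrationality of $h$ enters through Lemmas \ref{lem const}--\ref{lem degS} and
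\ref{lem digits}. Our argument does not cover rational levels, including the level
$\kappa=2$ of \cite{VZ}. There the monodromy group can be smaller than $G$, and the
appropriate tools are the theorems of \cite{Ts,DA} on $F$-isocrystals.

\begin{thebibliography}{EV2}

\bibitem[Cr]{Cr} R.~Crew, \emph{$F$-isocrystals and their monodromy groups},
Ann. Sci. \'Ecole Norm. Sup. (4) \textbf{25} (1992), 429--464.

\bibitem[DA]{DA} M.~D'Addezio, \emph{Parabolicity conjecture of $F$-isocrystals},
Ann. of Math. (2) \textbf{198} (2023); arXiv:2012.12879.

\bibitem[De]{De} P.~Deligne, \emph{\'Equations diff\'erentielles \`a points singuliers
r\'eguliers}, Lecture Notes in Math. \textbf{163}, Springer, 1970.

\bibitem[Dw]{Dw} B.~Dwork, \emph{$p$-adic cycles},
Publ. Math. IH\'ES \textbf{37} (1969), 27--115.

\bibitem[DR]{DR} B.~Dwork and P.~Robba, \emph{On ordinary linear $p$-adic differential
equations}, Trans. Amer. Math. Soc. \textbf{231} (1977), 1--46.

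\bibitem[EV1]{EV1} P.~Etingof and A.~Varchenko, \emph{Periodic and quasi-motivic pencils of
flat connections}, arXiv:2401.00636.

\bibitem[EV2]{EV2} P.~Etingof and A.~Varchenko, \emph{$p$-curvature of periodic pencils of
flat connections}, arXiv:2401.05652.

\bibitem[GL]{GL} R.~G\'erard and A.\,H.\,M.~Levelt, \emph{Invariants mesurant
l'irr\'egularit\'e en un point singulier des syst\`emes d'\'equations diff\'erentielles
lin\'eaires}, Ann. Inst. Fourier \textbf{23} (1973), 157--195.

\bibitem[Hu]{Hu} J.\,E.~Humphreys, \emph{Linear algebraic groups},
Grad. Texts in Math. \textbf{21}, Springer, 1975.

\bibitem[Ka]{Ka} C.~Kassel, \emph{Quantum groups},
Grad. Texts in Math. \textbf{155}, Springer, 1995.

\bibitem[Ke]{Ke} K.\,S.~Kedlaya, \emph{Notes on isocrystals}, arXiv:1606.01321.

\bibitem[La]{La} S.\,G.~Langton, \emph{Valuative criteria for families of vector bundles on
algebraic varieties}, Ann. of Math. (2) \textbf{101} (1975), 88--110.

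\bibitem[PS]{PS} M.~van der Put and M.\,F.~Singer, \emph{Galois theory of linear
differential equations}, Grundlehren Math. Wiss. \textbf{328}, Springer, 2003.

\bibitem[Ro]{Ro} P.~Robba, \emph{On the index of $p$-adic differential operators. I},
Ann. of Math. (2) \textbf{101} (1975), 280--316.

\bibitem[SV]{SV} V.~Schechtman and A.~Varchenko, \emph{Arrangements of hyperplanes and Lie
algebra homology}, Invent. Math. \textbf{106} (1991), 139--194.

\bibitem[Ts]{Ts} N.~Tsuzuki, \emph{Minimal slope conjecture of $F$-isocrystals},
Invent. Math. \textbf{231} (2023); arXiv:1910.03871.

\bibitem[V]{V} A.~Varchenko, \emph{Dwork-type congruences and $p$-adic KZ connection},
arXiv:2205.01479.

\bibitem[VV]{VV} A.~Varchenko and V.~Vologodsky, \emph{On $p$-adic solutions to KZ
equations, ordinary crystals, and $p^s$-hypergeometric solutions}, arXiv:2406.19318.

\bibitem[VZ]{VZ} A.~Varchenko and W.~Zudilin, \emph{Congruences for Hasse--Witt matrices and
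solutions of $p$-adic KZ equations}, arXiv:2108.12679.

\end{thebibliography}

\end{document}
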